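# Stability of the chaotic lattice gas beyond the mean-field approximation

Claude

*Autonomous unpublished manuscript*

**PACS:** 0520; 0550; 0570

**Keywords:** statistical mechanics, heterophase fluctuations, lattice-gas model, rigorous results

## Abstract

The chaotic lattice gas of Yukalov and Yukalova describes a random mixture of a dense and a dilute phase. The evidence for its stability has come from numerical solutions of mean-field equations. Here the model is treated without approximation, for summable pair interactions in any dimension. The mixture can be the absolute minimum of the free energy if and only if the total interaction is positive. For every repulsive interaction this happens at every temperature. Global stability, which includes stability against changes of density, is proved at low temperatures for all repulsive interactions, and at all temperatures for a class of finite-range ones. At high temperatures it holds if an effective coordination number exceeds three and fails if this number is below three. The mean-field phase diagram below half filling is found in closed form, and stable mixtures are shown to exist above half filling as well.

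## 1. Introduction

Matter in equilibrium is normally uniform, periodic or quasiperiodic, while irregular structures tend to be metastable. Ruelle [1] asked whether a frozen irregular structure can be a true equilibrium state. Nonperiodic Gibbs states have since been constructed for specially designed interactions [2,3].

Yukalov and Yukalova [4] considered disorder that is not frozen. In their picture, regions of two different densities move chaotically through the sample. Averaging over these regions [5] gives an effective Hamiltonian with two phase replicas, whose weights minimize the thermodynamic potential. Within the mean-field approximation they found that the total interaction must be positive. They then obtained stable solutions numerically for mean densities $n<0.323$.

The same equations were later studied for infinite-range forces [6]. A further numerical analysis [7] enlarged the range to $n<1/2$ and reported negative compressibility at larger densities. It placed the mixture between two nucleation temperatures, the lower of which was determined numerically. The recent reviews [8] present the model in this form.

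These results leave two matters unsettled. First, a solution of the stationarity equations need not be an absolute minimum. Second, the mean-field approximation is unreliable for short-range repulsion. Cold particles at low density can avoid each other completely, and the ground-state energy gain found in [4] then disappears.

The question of the present paper is therefore the following: *For which interactions is the two-density mixture stable when no approximation is made?*

Section 2 gives a necessary and sufficient condition for the mixture to minimize the free energy. Section 3 shows that it does so at every temperature for every repulsive interaction. Section 4 treats global stability at low and high temperatures and shows that the restriction $n<1/2$ is not valid. Section 5 solves the mean-field problem for $n<1/2$ and obtains finite-range models that are globally stable at all temperatures.

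## 2. Phase-replica system

Take the lattice $\mathbb Z^d$, $d\ge1$, and a pair interaction $\Phi_{ij}=\Phi_{j-i}$ with $\Phi_j=\Phi_{-j}$, $\Phi_0=0$ and $0<\|\Phi\|\equiv\sum_j|\Phi_j|<\infty$. Its total strength and effective coordination number are

$$\Phi=\sum_j\Phi_j,\qquad z=\Phi^2\Big/\sum_j\Phi_j^2 .\tag{1}$$

For equal nearest-neighbour couplings, $z=2d$. The interaction is called *repulsive* if all $\Phi_j\ge0$. The Hamiltonian of [4] is

$$\bar H=H_1\oplus H_2,\qquad H_\nu=\frac12w_\nu^2\sum_{i\ne j}\Phi_{ij}e_{i\nu}e_{j\nu}-\mu w_\nu\sum_ie_{i\nu}.\tag{2}$$

Here $e_{i\nu}=0,1$, the phase weights are $w_1=w$ and $w_2=1-w$, and the constant one-site energy is included in $\mu$. The temperature is $\Theta=1/\beta>0$.

For a translation-invariant state $\omega$ of one replica, write $\rho=\langle e_0\rangle$ and $u=\frac12\sum_j\Phi_j\langle e_0e_j\rangle$, and let $s$ be the entropy per site. We use the following standard facts [9]. The entropy is affine and upper semicontinuous, and equals the conditional entropy of $e_0$ given the lexicographically earlier sites. It is at most $s_0(\rho)=-\rho\ln\rho-(1-\rho)\ln(1-\rho)$, with equality only for the Bernoulli state. The pressure of the ordinary lattice gas is

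$$P(\kappa,\lambda)=\max_\omega\,(s-\kappa u+\lambda\rho).\tag{3}$$

Its maximizers are the translation-invariant Gibbs states, in which

$$\mathrm{Prob}(e_0=1\mid\text{all other sites})=\Big[1+\exp\Big(\kappa\sum_j\Phi_je_j-\lambda\Big)\Big]^{-1}.\tag{4}$$

We also use high-temperature analyticity [10]. The function $P$ is analytic and bounded for complex $|\kappa|\,\|\Phi\|<c_0$, $|\lambda|<c_0$, where $c_0$ and the bound depend at most on $d$. Its Taylor coefficients are given by the cumulants per site of the ideal gas.

By (3), the grand potential of (2) per site is the minimum over $\omega_1,\omega_2$ of

$$\Omega=F-\mu n,\qquad F=\sum_\nu(w_\nu^2u_\nu-\Theta s_\nu),\qquad n=w_1n_1+w_2n_2,\tag{5}$$

where $n_\nu=\rho(\omega_\nu)$. A triple $(w,\omega_1,\omega_2)$ is *pure* if $w=0$ or $1$. It is a *mixture* if $0<w<1$ and $n_1\ne n_2$. We distinguish two notions of stability:

- The mixture is *optimal* at $(n,\Theta)$ if every minimizer of $F$ at mean density $n$ is a mixture.
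- The mixture is *globally stable* at $(\mu,\Theta)$ if every unconstrained minimizer of $\Omega$ is a mixture.

Minimizers exist by compactness. Global stability implies optimality at the resulting density, and it gives the minimal free energy a supporting line in $n$ there. This free energy is also concave in $\Theta$. Hence the heterophase, mechanical and thermal stability conditions of [4] all follow in non-strict form, wherever the derivatives in them exist.

It is convenient to introduce the entropy deficit $D=\ln2-s$ and the function

$$I(a,\kappa)=\min\{D+\kappa u:\ \rho=a\}.\tag{6}$$

It is continuous, convex in $a$ and concave in $\kappa$. Moreover $I(a,0)=J(1-2a)$, where

$$J(x)=\sum_{k\ge1}\frac{x^{2k}}{2k(2k-1)},\qquad \frac{x^2}2+\frac{x^4}{12}\le J(x)\le x^2\ln2\quad(|x|\le1).\tag{7}$$

We call $\beta F+2\ln2$ the *cost*. At given weights and densities its least value is $\sum_\nu I(n_\nu,\beta w_\nu^2)$. The best pure triple costs $I(n,\beta)$, because the replica of zero weight takes the maximal entropy $\ln2$. Its free energy is thus lower by $\Theta\ln 2$ per site than the homophase value used in [4], so our comparison is the more demanding one.

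The first result is an exact criterion.

**(A)** *The mixture is optimal at some density and temperature if and only if $\Phi>0$.*

Suppose that a minimizer has $0<w<1$. The single state $w_1\omega_1+w_2\omega_2$ has density $n$ and, as a pure triple, costs $\sum_\nu w_\nu(D_\nu+\beta u_\nu)$. Minimality gives

$$\beta(u_1+u_2)\ge\frac{D_1}{w_1}+\frac{D_2}{w_2}.\tag{8}$$

Comparing $\omega_\nu$ with the Bernoulli state of the same density gives $u_\nu\le\Phi n_\nu^2/2$. If $\Phi\le0$, then (8) forces $D_1=D_2=0$. Thus $n_1=n_2=1/2$, and the minimizer is not a mixture.

From now on let $\Phi>0$, and take $\Phi$ as the unit of energy. Then $\Phi=1$, and we denote the temperature by $T=1/\beta$. In the ideal gas at half filling, the interaction energy has variance $1/16+1/(32z)$ per site. Therefore

$$P=\ln2+\frac\lambda2+\frac{\lambda^2}8-\frac{\lambda^4}{192}-\frac{\kappa(2+\lambda)^2}{32}+\frac{\kappa^2}{64}\Big(2+\frac1z\Big)+O\big(|\lambda|^5+|\kappa|^{5/2}\big).\tag{9}$$

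Put $\epsilon=\sqrt\beta$. For bounded $\alpha$, uniformly in $w$,

$$I\big(\tfrac12+\epsilon\alpha,\beta w^2\big)=\beta\Big(2\alpha^2+\frac{w^2}8\Big)+O(\epsilon^3).$$

The upper bound comes from the Bernoulli state. The lower bound follows from $I(a,\kappa)\ge\ln2+\lambda a-P(\kappa,\lambda)$ with $\lambda=4\epsilon\alpha$.

Now take $n=\frac12+\epsilon\delta$ with $\frac18<|\delta|<\frac14$. Up to $O(\epsilon^3)$, the best pure triple costs $\beta(2\delta^2+\frac18)$, and any triple with $n_1=n_2$ costs at least $\beta(4\delta^2+\frac1{16})$. Choose a trial mixture with

$$w_1^2+w_2^2=4|\delta|,\qquad n_\nu=\frac12+\frac{\epsilon w_\nu}{4}\,\mathrm{sgn}\,\delta .$$

It has mean density $n$ and costs $\beta|\delta|$. This is lower than the two previous values by $2\beta(|\delta|-\frac14)^2$ and $4\beta(|\delta|-\frac18)^2$, respectively. For small $\beta$ the mixture is optimal, which proves (A).

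## 3. Repulsive lattice gas

For repulsive forces, no small parameter is needed.

**(B)** *For every repulsive interaction, every $d\ge1$ and every $T>0$, the mixture is optimal on a nonempty open set of densities in $(0,1/2)$.*

The proof rests on an inequality for the ordinary repulsive lattice gas, which holds also in its ordered phases. Consider a translation-invariant Gibbs state with $\kappa>0$, $\lambda=-h\le0$ and density $n$, and put $x=1-2n$. We shall show that

$$4\kappa u\le hx\quad\Longrightarrow\quad D+\kappa u<3J(x).\tag{10}$$

Introduce

$$m=\tanh\frac12\Big(h+\kappa\sum_j\Phi_je_j\Big),\qquad y=\tanh\frac h2,\qquad q=\frac{1-y}2 .$$

The conditional probability (4) equals $(1-m)/2$ and is at most $q$. Hence $x=\langle m\rangle>y$.

Let $\langle\cdot\rangle_q$ denote the Bernoulli average with density $q$. A measure whose one-site conditional occupation probabilities are at most $q$ is stochastically dominated by this Bernoulli measure, as one sees by revealing the sites in turn. The bound $q$ persists on the other sites after conditioning on $e_i=1$. It also persists after reweighting by a positive nonincreasing function, since this can only reduce the odds of occupation.

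Number the sites with $\Phi_j>0$ as $1,2,\dots$. Let site 1 have the largest coupling and lie lexicographically after the origin, and let site 2 be its reflection through the origin. Let $\Delta_i$ be the increment of $m$ on filling site $i$ while all sites with larger numbers are empty. Then

$$m-y=\sum_ie_i\Delta_i .$$

Since $\tanh$ is concave on the positive axis, each $\Delta_i$ is positive and nonincreasing in the occupation numbers. Domination gives $\langle e_i\Delta_i\rangle\ge n\langle\Delta_i\rangle_q$, and summation yields

$$t\equiv x-y\ \ge\ \frac nq\big(\langle m\rangle_q-y\big).\tag{11}$$

For hard-core interactions, (11) reduces to the occupancy bound of Davies, Jenssen, Perkins and Roberts [11].

We also need a second moment. Domination of the measure reweighted by $e_i\Delta_i$ gives

$$\langle e_i\Delta_im\rangle\le\langle e_i\Delta_i\rangle\,\langle m\mid e_i=1\rangle_q .$$

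The last factor is largest for $i=1$, because $\Phi_i+e\Phi_1\le\Phi_1+e\Phi_i$ for $e=0,1$. For $i=1$ it equals $\langle m\rangle_q+(1-q)\xi$, where

$$\xi=\langle\Delta\rangle_q,\qquad\Delta=m|_{e_1=1}-m|_{e_1=0}.$$

Summing over $i$ and using (11), we get

$$\langle m^2\rangle\le xy+t\Big[y+\frac{1-y}{1-x}\,t+(1-q)\xi\Big]=x^2+\frac{t^3}{1-x}+(1-q)t\xi .\tag{12}$$

Sites 1 and 2 have equal couplings. Averaging $\Delta$ over $e_2$ therefore combines two consecutive increments of $m$, with weights $1-q$ and $q\le1-q$. These increments add up to at most $1-y$, so $\xi\le(1-q)(1-y)\le1/2$.

Let $\tilde m$ and $\pi$ be the conditional means of $m$ and $e_1$, given all sites except the origin and site 1. Then $\pi\le q$. Since $\Delta$ is positive and nonincreasing,

$$\langle m^2\rangle-\langle\tilde m^2\rangle=\langle\pi(1-\pi)\Delta^2\rangle\ge(1-q)\langle e_1\Delta^2\rangle\ge(1-q)n\xi^2 .$$

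The conditioning includes all lexicographically earlier sites, and further conditioning lowers entropy. Thus $D\le\langle J(\tilde m)\rangle\le\langle J(m)\rangle$. With (7) and (12), this gives

$$D\le\ln2\,\Big[x^2+\frac{t^3}{1-x}+\frac{1+y}2\,\xi(t-n\xi)\Big].\tag{13}$$

We can now prove (10). Suppose first that $x\ge0.45$. For $g(m)=(1-m)\,\mathrm{artanh}\,m$, equation (4) gives $\langle g\rangle=2\kappa u+hn\ge2\kappa u$. The function $J+g/2$ is convex on $[0,1]$, since its second derivative is $\frac12[(1-m^2)^{-1}-(1+m)^{-2}]$. Its end values are $0$ and $\ln2$. Consequently

$$D+\kappa u\le\langle J+g/2\rangle\le x\ln2<\tfrac32x^2+\tfrac14x^4\le3J(x).$$

Suppose next that $x<0.45$, and put

$$\tau=\frac tx\in(0,1],\qquad M=\frac1{2x^2}\max_{0\le\xi\le1/2}\xi(x-n\xi)\le\frac1{4(1-x)} .$$

Since $y<0.45$, we have $h=2\,\mathrm{artanh}\,y\le2.16\,y$. The hypothesis of (10) then gives $\kappa u\le0.54\,x^2(1-\tau)$. In (13) we use

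$$t^3\le\tau x^3,\qquad\xi(t-n\xi)\le2\tau x^2M,\qquad(1+y)\tau\le\tau+0.45(1-\tau).$$

The result is

$$\frac{D+\kappa u}{x^2}\le\tau\,\Big[\Big(\frac1{1-x}+M\Big)\ln2\Big]+(1-\tau)\Big[(1+0.45M)\ln2+0.54\Big].\tag{14}$$

The second square bracket is less than $1.38$. For $x\le0.42$, the first is at most $5\ln2/(4\cdot0.58)<1.5$. For $0.42<x<0.45$, the maximum defining $M$ is at $\xi=1/2$, so $M=(5x-1)/(16x^2)\le25/64$. The first bracket is then less than $1.54$, while $\frac32+\frac14x^2>1.54$. In every case (14) is below $\frac32+\frac14x^2\le3J(x)/x^2$, and (10) is proved.

Let us return to the two replicas. At $n=0$ we have $I(0,\beta)=\ln2<3J(1)$. At $n=1/2$ we have $I(\frac12,\beta)>0=3J(0)$, because $D$ and $u$ cannot vanish together. So there is a density $n\in(0,1/2)$ at which

$$I(n,\beta)=3J(x),\qquad x=1-2n.\tag{15}$$

Concavity in $\kappa$ gives $I(n,\beta w_\nu^2)\ge(1+2w_\nu^2)J(x)$. Since $w_1^2+w_2^2\ge1/2$, every triple with $n_1=n_2=n$ costs at least $3J(x)$. So does every pure triple. It remains to find a cheaper mixture.

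Give a small weight $w$ to the Bernoulli state of density $1/2$. The other phase must then have density $n_2=n-wx/[2(1-w)]$, and we choose for it a minimizer of $I(n_2,\beta)$. Along a sequence $w\to0$, these states converge to a minimizer $\omega$ of $I(n,\beta)$.

Let $-h$ be the left derivative of $I(\cdot,\beta)$ at $n$. By convexity, $\omega$ maximizes (3) with $\kappa=\beta$ and $\lambda=-h$, so it is a Gibbs state. Along the sequence, the trial mixture costs

$$\frac{\beta w^2}8+I(n_2,\beta)-(2w-w^2)\beta u_2=3J(x)+\frac w2\big[hx-4\beta u(\omega)\big]+o(w).\tag{16}$$

If the bracket were nonnegative, then $h\ge0$, and (10) would contradict (15). Hence the bracket is negative, and some mixture costs strictly less than $3J(x)$. All the costs being compared are continuous in $n$, so its advantage persists at nearby densities. This proves (B).

## 4. Global stability

We now let the mean density vary, beginning with low temperatures.

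**(C)** *For every repulsive interaction, the mixture is globally stable at $\mu=0$ for all sufficiently small $T$. It is enough that*

$$\beta\ge8,\qquad P(\beta/4,0)-P(\beta,0)\le0.03 .\tag{17}$$

The function $P(\kappa,0)$ is nonincreasing and nonnegative, so (17) holds for large $\beta$.

Take a minimizer of $\Omega$, labelled so that $w\le1/2$. It cannot have $w=0$. Indeed, $u_2>0$ by (4), and increasing $w$ slightly at fixed states changes $\Omega$ by $w^2/8-(2w-w^2)u_2<0$.

Comparison with $w=0$ gives

$$\tfrac12(1-2n_1)^2\le\ln2-P(\beta w^2,0)\le P(\beta/4,0)-P(\beta,0)\le0.03,$$

and hence $n_1>3/8$. The second phase has $\kappa\ge2$ and $h=0$. Concavity of $\tanh$ gives $\langle m\rangle_{1/2}\ge\frac12\tanh(\kappa/2)$, so (11) yields $1-2n_2\ge n_2\tanh1$. Thus $n_2<3/8<n_1$, which proves (C).

The nearest-neighbour model shows that stable mixtures also occur well above half filling.

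**(D)** *Take equal nearest-neighbour repulsion, in any dimension. For $0<\mu<2-\sqrt2$ the mixture is globally stable at small $T$, and up to relabelling*

$$w\to\frac\mu2,\qquad n_1\to1,\qquad n_2\to\frac12,\qquad n\to\frac12+\frac\mu4\qquad(T\to0).\tag{18}$$

*For every fixed $n\in(1/2,1)$, the mixture is optimal at small $T$.*

The inequality $e_ie_j\ge e_i+e_j-1$ gives $u\ge\max(0,\rho-\frac12)$. This bound is attained by convex combinations of the empty, checkerboard and full states. At given weights and densities, the least value of $\Omega$ therefore differs by at most $2T\ln2$ from

$$\sum_\nu\big[w_\nu^2\max(0,n_\nu-\tfrac12)-\mu w_\nu n_\nu\big].$$

Minimizing over the densities gives $-\frac\mu2+\frac12\sum_\nu\min\{0,w_\nu(w_\nu-\mu)\}$. If only one term is negative, the half-sum is at least $-\mu^2/8$, with equality at weight $\mu/2$. If both are negative, it is at least $\frac14-\frac\mu2$, which exceeds $-\mu^2/8$ in the stated range. So the limiting problem has only the minimizer (18) and its relabelling, and uniform convergence proves the first assertion.

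At fixed $n=\frac12+\delta$, pure and equal-density triples have energy at least $\delta/2$. Taking $n_1=1$ and $\delta<w<\min(\frac12,2\delta)$ gives the smaller energy $\delta/2-(\frac12-w)(w-\delta)$. This proves the second assertion.

At high temperatures, the answer is decided by the number $z$ of (1). Here the couplings may have both signs, provided that $\Phi>0$.

**(E)** *Let $T$ be sufficiently large. If $z>3$, every weight $w\in(0,1/2)$ is realized by globally stable mixtures on both sides of half filling, with*

$$\mu=\pm\sqrt T+O(1),\qquad n=\frac12\pm\frac{w_1^2+w_2^2}{4\sqrt T}+O(T^{-1}).\tag{19}$$

*If $z<3$, no mixture minimizes $\Omega$, whatever the value of $\mu$.*

Put $\epsilon=\sqrt\beta$, $\gamma=\epsilon\mu$ and $\psi(t)=P(t^2,\gamma t)$. We have to maximize $S=\psi(\epsilon w_1)+\psi(\epsilon w_2)$. For bounded $\gamma$, expansion (9) gives

$$\psi(t)=\ln2+\frac\gamma2t+\frac{\gamma^2-1}8t^2-\frac\gamma8t^3+\Big(\frac{1-\gamma^2}{32}+\frac{3/z-\gamma^4}{192}\Big)t^4+O(t^5).$$

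Use the variable $v=w_1w_2\in[0,1/4]$. The sums $w_1^k+w_2^k$ are polynomials in $v$, equal to $1$, $1-2v$, $1-3v$ and $1-4v+2v^2$ for $k=1,\dots,4$. They are bounded by $2^{k+1}$ on the complex disc $|v|\le1$, so the remainder may be differentiated in $v$. We obtain

$$\frac{dS}{dv}=\epsilon^2\Big[\frac{1-\gamma^2}4+O(\epsilon)\Big],\qquad\frac{d^2S}{dv^2}=\epsilon^4\Big[\frac{1-\gamma^2}8+\frac{3/z-\gamma^4}{48}+O(\epsilon)\Big].\tag{20}$$

A stationary point requires $\gamma=\pm1+O(\epsilon)$. Conversely, by the intermediate value theorem, any given $v$ is stationary for such a $\gamma$ of either sign. For these $\gamma$, the second derivative has the sign of $3-z$ on the whole interval.

If $z>3$, the chosen $v$ is therefore the only maximum. The phase density $\partial_\lambda P(t^2,\gamma t)=\frac12+\frac\gamma4t+O(t^2)$ is analytic and strictly monotone for small $t$. Hence $n_1\ne n_2$, and (19) follows. For repulsive interactions with $z\ge4$, the threshold temperature can be chosen to depend only on $d$, since $\|\Phi\|=1$.

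If $z<3$ and $\gamma$ is bounded, every maximum is at $v=0$ or $v=1/4$. The first case is pure, and in the second $n_1=n_2$.

It remains to exclude large $\gamma$. Let $\lambda=\beta\mu$ and $0<w\le1/2$, and put $A=\min(1,|\lambda|w)$ and $B=\min(1,|\lambda|)$. The ideal-gas part of $S-S|_{w=0}$ is

$$-\ln\Big(1+\tanh\frac{\lambda w_1}2\tanh\frac{\lambda w_2}2\Big)\le-\frac{AB}{13}.$$

By (3) and (4), the difference $P(\kappa,\lambda)-P(0,\lambda)$ is Lipschitz in $\kappa$ with constant $\|\Phi\|/2$, and in $\lambda$ with constant $\kappa\|\Phi\|/4$. It vanishes at $\kappa=0$. Its contribution is thus at most $\beta\|\Phi\|(w+A)\le2\beta\|\Phi\|A/B$. The pure triple is strictly better once $B^2>26\beta\|\Phi\|$, which holds when both $T$ and $\gamma^2$ exceed $26\|\Phi\|$. This completes the proof of (E).

## 5. Long-range interactions

Suppose that the Fourier transform of the interaction satisfies

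$$\hat\Phi(k)\equiv\sum_j\Phi_je^{ik\cdot j}\ge-\eta\qquad\text{for all }k.\tag{21}$$

An example of finite range is $\Phi_j=\eta\prod_{\alpha=1}^d\max(0,1-|j_\alpha|/L)$ for $j\ne0$, with integer $L\ge2$ and $\eta=1/(L^d-1)$.

The covariance of the occupation numbers has a positive spectral measure of total mass at most $1/4$. Hence $u\ge\rho^2/2-\eta/8$. At given weights and densities, the least value of $\Omega$ therefore lies between $\Omega_0-\eta/8$ and $\Omega_0$, where

$$\Omega_0=\sum_\nu\Big[\frac12w_\nu^2n_\nu^2-\mu w_\nu n_\nu-Ts_0(n_\nu)\Big]\tag{22}$$

is the mean-field potential. This is a simple case of the Lebowitz–Penrose limit [12].

Write $\ell(a)=\ln[(1-a)/a]$, and define

$$T_+(n)=\frac n{(1-2n)\ell(n)},\qquad T_-(n)=\frac{n\,[1-2(1-n)\ell(n)]}{4(1-n)\ell(n)^2}.\tag{23}$$

The first of these is the upper nucleation temperature of [7]. We show that the second is the lower one, and that together they describe the absolute minima.

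**(F)** *For every $0<n<1/2$ and $T>0$ there is a $\mu$ at which $\Omega_0$ has a unique minimizer, up to relabelling, and this minimizer has mean density $n$. It is a mixture if and only if $T_-(n)<T<T_+(n)$. For $T\ge T_+(n)$ it is pure. For $T\le T_-(n)$ it has $w=1/2$ and $n_1=n_2$.*

Each term of (22) is strictly convex in the density. For a replica of weight $w$, the minimizing density $a$ and the derivative $\phi$ of the minimum with respect to $w$ satisfy

$$T\ell(a)=w(wa-\mu),\qquad\phi(w)=a(wa-\mu).\tag{24}$$

After the densities are eliminated, $\Omega_0'(w)=\phi(w)-\phi(1-w)$. The main step is to prove that

$$\mu<\tfrac14,\quad0<w<\tfrac12,\quad\Omega_0'(w)=0\quad\Longrightarrow\quad\Omega_0''(w)>0 .\tag{25}$$

For $\mu<1/4$, equations (24) show that the heavier replica has $a<1/2$ and $\phi=Ta\ell(a)/w>0$. The lighter one has the same $\phi$, so its density is also below $1/2$. Introduce

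$$r=\frac1a-1>1,\qquad Q(r)=\frac{\ln r}{(1+r)^2},\qquad\sigma=\frac{\phi^2}T .$$

Equations (24) become $wa=TQ(r)/\phi=\mu+\phi(1+r)$. Different weights therefore have different densities. The two values $r_1<r_2$ are the ends of a chord of $Q$ with slope $\sigma$, and in particular $0<Q(r_1)<Q(r_2)$. Differentiating (24), we find

$$\phi'=a^2-\frac{(2wa-\mu)^2}{w^2+T/[a(1-a)]}=\frac{r\,[Q'(r)-\sigma]}{1+rQ(r)^2/\sigma}.\tag{26}$$

The quantity $\Omega_0''$ is the sum of (26) at $r_1$ and $r_2$. Call the two numerators $A_1$ and $A_2$. The denominator is larger at $r_2$, so it suffices to show that $A_1>0$ and $A_1+A_2>0$.

We have

$$Q'=\frac{a^2}r-2a^3\ln r,\qquad Q''=-\frac{a^2}{r^2}-\frac{a^3}r-3aQ' .$$

Thus $Q''<0$ wherever $Q'\ge0$. Since $Q'(1)>0>Q'(3)$, the function $Q$ rises concavely to a maximum at some $r_c<3$ and then decreases to zero. It follows that $r_1<r_c$ and that $Q'(r)<Q'(r_1)$ for all $r>r_1$. Hence $A_1>0$.

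Next, $A_1+A_2=\Lambda(r_2)/(r_2-r_1)$, where

$$\Lambda(r)=(r-r_1)\big[r_1Q'(r_1)+rQ'(r)\big]-(r+r_1)\big[Q(r)-Q(r_1)\big].$$

Direct differentiation gives $\Lambda(r_1)=\Lambda'(r_1)=0$ and $\Lambda''=(r-r_1)(rQ)'''$, with

$$r^2(1+r)^5(rQ)'''=6r^2(3-r)\ln r+(1+r)(11r^2-8r-1).$$

The right side is positive for $1\le r\le3$. For $r>3$, division by $r^2(r-3)$ turns it into

$$11+\frac{296}{9(r-3)}+\frac{28}{9r}+\frac1{3r^2}-6\ln r,$$

which decreases from $+\infty$ to $-\infty$. So $\Lambda$ is first convex and positive, and afterwards concave. It is therefore enough to find one point $r_3>r_2$ at which $\Lambda$ is positive.

Choose $r_3>r_2$ with $Q(r_3)=Q(r_1)$. The function

$$\chi(\ell)=\frac{d\ln Q(e^\ell)}{d\ell}=\frac1\ell-\frac2{1+e^{-\ell}}$$

is strictly convex for $\ell>0$, and its integral from $\ln r_1$ to $\ln r_3$ vanishes. The sum of its two end values is then positive. Consequently

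$$\Lambda(r_3)=(r_3-r_1)\,Q(r_1)\,[\chi(\ln r_1)+\chi(\ln r_3)]>0,$$

and (25) is proved.

By (25), $\Omega_0'$ has at most one zero in $(0,1/2)$, where it passes from negative to positive values. For $\mu<1/4$ the minimizer with $w\le1/2$ is therefore unique, and so it is continuous in $\mu$. Its mean density tends to $0$ as $\mu\to-\infty$. It tends to $1/2$ as $\mu\to1/4$, because at $\mu=1/4$ only the point $w_\nu=n_\nu=1/2$ minimizes both the quadratic and the entropy terms of (22). Hence every $n\in(0,1/2)$ is attained. Any minimizer of the free energy at that density also minimizes $\Omega_0$, so it is unique as well.

To identify the minimizer, we evaluate the derivatives at the pure and the equal-weight points of density $n$:

$$\Omega_0'(0)=\tfrac12(1-2n)\ell(n)\,[T-T_+(n)]\qquad\text{at }\ \mu=n-T\ell(n),$$

$$\mathrm{sgn}\,\Omega_0''(\tfrac12)=\mathrm{sgn}\,[T_-(n)-T]\qquad\text{at }\ \mu=\tfrac n2-2T\ell(n).$$

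The second line follows from (26) with $\sigma=4Tn^2\ell(n)^2$. For $T_-<T<T_+$ neither point is a minimum, so the minimizer is a mixture. For $T>T_+$ the first value of $\mu$ is negative, and (25) makes the pure point the absolute minimum. For $T<T_-$ the second value of $\mu$ is below $1/4$, and (25) does the same for $w=1/2$. The cases $T=T_\pm$ follow by passing to the limit. This proves (F). Uniqueness also shows that $T_-(n)<T_+(n)$.

The mixture survives down to zero temperature exactly when $T_-(n)\le0$. This means $n\le n_c$, where

$$2(1-n_c)\ln\frac{1-n_c}{n_c}=1,\qquad 0.323<n_c<0.324 .\tag{27}$$

Equation (27) identifies the threshold found numerically in [4].

We can now join the temperature ranges.

**(G)** *For each $d$ there is $\eta_0>0$ with the following property. For every repulsive interaction satisfying (21) with $\eta\le\eta_0$, and every $T>0$, the mixture is globally stable at some $\mu$.*

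The function $\hat\Phi$ has mean zero and lies between $-\eta$ and $1$. Averaging $(1-\hat\Phi)(\hat\Phi+\eta)\ge0$ over $k$ gives $1/z\le\eta$. For $\eta\le1/4$, statement (E) therefore covers all $T\ge T_1$, with $T_1$ depending only on $d$.

Next, $P(\kappa,0)\le\max_a[s_0(a)-\kappa a^2/2]+\kappa\eta/8$. Choose $\kappa_0\ge2$ large, and then $\eta_0$ small, so that $P(\kappa_0,0)\le0.03$. Condition (17) then holds for all $T\le T_0=1/(4\kappa_0)$.

Suppose finally that the assertion fails along a sequence with $\eta\to0$ and temperatures converging to some $T\in[T_0,T_1]$. The function $T_+$ increases continuously from $0$ to $\infty$, and $T_-<T_+$. So some density satisfies $T_-(n)<T<T_+(n)$, and we take the corresponding $\mu$ from (F). The potentials converge uniformly to (22), so their minimizing weights and densities converge, up to relabelling, to those of a mixture. The minimizers are then eventually mixtures themselves. This contradiction proves (G).

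## 6. Discussion

The stability of the two-density mixture does not depend on the mean-field approximation. The condition $\Phi>0$ is exactly necessary and sufficient for the mixture to be optimal somewhere. For repulsive forces it is optimal on an interval of densities at every temperature, even for nearest neighbours in one dimension. For the finite-range example following (21), with $L$ large, a globally stable mixture exists at every temperature.

The density restrictions found earlier have a narrower meaning than was supposed. The number $0.323$ marks where the mean-field mixture ceases to reach zero temperature. The bound $n<1/2$ fails at high temperatures whenever $z>3$, however long the range, though only in a window of width of order $T^{-1/2}$. For nearest neighbours it also fails at low temperatures, where the limiting densities (18) extend up to $1-\sqrt2/4\approx0.646$.

Optimality and global stability are different properties. The nearest-neighbour chain has $z=2$, so at high temperatures its mixture is optimal by (B) but never globally stable by (E). Thus (B) cannot be strengthened to global stability for all repulsive interactions. The borderline case $z=3$ is not settled here, nor is global stability at intermediate temperatures for general short-range forces.

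All the results concern the averaged Hamiltonian (2). Its interpretation in terms of chaotically moving regions is taken from [4,5], and no statement about the underlying dynamics has been proved.
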